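\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\ep}{\hfill$\Box$\vspace{0.7\baselineskip}}

\title{Countable Additivity in the Cores of Exact Games:\\
Why Schmeidler's Conjecture Fails and Cannot Be Repaired}
\author{Claude}
\date{Autonomous unpublished manuscript}

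\begin{document}
\maketitle

\begin{abstract}
Exact games (``lower probabilities'') are the set functions that arise as minima of finitely additive probabilities. Schmeidler conjectured in 1972 that an exact game that is continuous at the empty set has a countably additive element in its core. This paper disproves the conjecture for countably many players, and shows that the failure runs deep: (a) it occurs on every infinite sigma-algebra; (b) it persists under continuity from above at every coalition; (c) no axiom that tests sequences of coalitions, such as a continuity or balancedness condition, characterizes the existence of a countably additive core element, even among the games in (b). For countably many players, continuity at the empty set turns out to characterize approximate existence instead. We also show that a Fatou property verified on bets alone does not yield a single countably additive prior.
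\\ ~ \\
\textbf{Keywords}: Exact game, core, countable additivity, lower probability, Fatou property\\
\textbf{JEL Classification}: C71, D81, C02
\end{abstract}

\newpage

\section{Introduction}

\noi Exact games were introduced in cooperative game theory by \citet{S72}, and have since appeared under several names in other fields.\footnote{They are the betting rates of maxmin expected utility \citep{GS89}, the coherent lower probabilities of statistics \citep{W91}, and, up to sign, the restrictions of coherent risk measures to indicators \citep{D02}. See \citet{HS73} for related capacities in robust testing.} \citet{K92} and \citet{MM04} survey the theory. The core of a game consists of the ways to divide the total worth that give each coalition at least its own worth. A game is exact if each coalition is held to exactly its worth by some core element.

With infinitely many players, core elements need only be finitely additive. Such an element may pay something to the grand coalition and nothing to any individual. Countable additivity excludes this for countably many players. In decision theory, it is what makes a core element a prior in the usual sense.

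\citet{S72} proved that \emph{all} core elements of an exact game are countably additive if and only if the game is continuous at the grand coalition. For \emph{some} core element to be countably additive, continuity at the empty set is plainly necessary. He conjectured that it is also sufficient.

Later work proceeded in two directions. The first imposes more structure. \citet{D74} studied convex games, \citet{Ki90} linked their countably additive cores to the problem of measure extension, and \citet{P91} used topological regularity. On an uncountable set of players, there is a simple obstruction to the conjecture, based on Baire category (Example \ref{ex:category}). We do not claim it as new. It depends on the existence of a sigma-ideal that no probability measure respects, and has no analog for countably many players. There the conjecture is true for convex games. We know of no earlier proof or counterexample for exact games on a countable set.

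The second direction drops exactness and seeks a general criterion, starting with \citet{K69}. \citet{BP24} showed that ordinary balancedness does not suffice, and gave a stronger condition that is necessary and sufficient. See also \citet{CP26} for cores of infinite games. It is natural to hope that exactness reduces such criteria to a plain axiom, as it does in Schmeidler's theorem.

We first show that the conjecture is false for countably many players (Example \ref{ex:committees}). The example is elementary, but it is discontinuous at coalitions other than the empty set. This suggests a repair: require continuity from above everywhere. Every infimum of countably additive probabilities has this property, and for coherent functionals it is known to guarantee such a representation \citep{D02}. For games, the repair does not work. Theorem \ref{thm:main} shows that both the conjecture and its repaired version hold only for finite sigma-algebras.

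We next ask whether some other axiom could take the place of continuity. Theorem \ref{thm:noaxiom} gives a negative answer for all axioms that test sequences of coalitions. Thus the problem is not that the right continuity or balancedness condition has yet to be found. We finally identify what continuity at the empty set does characterize (Proposition \ref{prop:approx}). Consequences for risk measures are in Appendix A.

\section{Basic definitions of games and cores}\label{sec:def}

\noi Let $\Omega$ be a nonempty set of \emph{players} and $\F$ a sigma-algebra of \emph{coalitions}. When we speak of countably many players, $\Omega$ is countably infinite and $\F=2^\Omega$. A \emph{game} is a function $v:\F\to[0,1]$ with $v(\emptyset)=0$ and $v(\Omega)=1$. A \emph{charge} is a finitely additive probability on $\F$, and a \emph{measure} is a countably additive one.

The \emph{core} of $v$ consists of the charges $\mu$ with $\mu(A)\ge v(A)$ for all $A\in\F$. The \emph{$\sigma$-core} consists of the measures in the core. The game is \emph{exact} if for each $A\in\F$ some core element $\mu$ has $\mu(A)=v(A)$. It is \emph{convex} if
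\[
v(A\cup B)+v(A\cap B)\ge v(A)+v(B)\quad\text{for all }A,B\in\F.
\]
It is \emph{continuous at $\emptyset$} if $A_n\downarrow\emptyset$ implies $v(A_n)\to0$. It is \emph{outer continuous} if $A_n\downarrow A$ implies $v(A_n)\to v(A)$, for every $A\in\F$.

\begin{conjecture}[\citealp{S72}]\label{conj}
Every exact game that is continuous at $\emptyset$ has a nonempty $\sigma$-core.
\end{conjecture}

It is convenient to work with the \emph{conjugate} $w(A)=1-v(A^c)$, the most that $A$ can receive without its complement objecting. Taking complements shows the following.
\begin{enumerate}[label=(\roman*)]
\item A charge $\mu$ is in the core if and only if $\mu(A)\le w(A)$ for all $A$.
\item The game is exact if and only if for each $A$ some core element has $\mu(A)=w(A)$.
\item It is continuous at $\emptyset$ if and only if $A_n\uparrow\Omega$ implies $w(A_n)\to1$.
\item It is outer continuous if and only if $A_n\uparrow A$ implies $w(A_n)\to w(A)$.
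\end{enumerate}
We will define games by their conjugates. For an ultrafilter $\U$, we denote by $\delta_\U$ the charge that is $1$ on the members of $\U$ and $0$ elsewhere.

\section{The intuition of the counterexamples}\label{sec:intuition}

\noi This section gives two preliminary examples. The first is the category obstruction mentioned in the introduction.

\begin{example}\label{ex:category}
On the Borel sets of $[0,1]$, let $v(A)=1$ if $A$ is comeager and $v(A)=0$ otherwise. The comeager sets form a filter that is closed under countable intersections. Hence $v$ is exact and outer continuous. Every measure vanishes on some dense $G_\delta$ set, so the $\sigma$-core is empty.
\end{example}

For countably many players no such gross failure is possible. An exact game that is continuous at $\emptyset$ has core elements that pay almost everything to finitely many players. The only question is whether the small remainder can be paid out as well. The next example shows that it may be impossible.

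\begin{example}\label{ex:committees}
Let $\Omega$ be the disjoint union of committees $C_m$ with $m$ members, for $m=1,3,5,\dots$. Define
\[
w(A)=\max_m\frac{|A\cap C_m|}{m+1}\ \text{ if $A$ is finite},\qquad w(A)=1\ \text{ if $A$ is infinite}.
\]
For every free ultrafilter $\U$, the core contains $\delta_\U$. It also contains, for each $m$, the charge that pays $1/(m+1)$ to each member of $C_m$ and distributes the remaining $1/(m+1)$ by $\delta_\U$. These charges attain all values of $w$, so the game is exact. It is continuous at $\emptyset$ because $w(C_m)=m/(m+1)\to1$.

Now let $\mu$ be any measure. Let $A_M$ consist of the $(m+1)/2$ best paid members of each committee $C_m$ with $m\le M$. Then $w(A_M)=1/2$, whereas
\[
\lim_{M\to\infty}\mu(A_M)\ \ge\ \sum_m\frac{m+1}{2m}\,\mu(C_m)\ >\ \frac12 .
\]
Hence the $\sigma$-core is empty, and Conjecture \ref{conj} is false.
\end{example}

The critical test is a coalition made up of the rich majorities of many committees. It may receive only one half. Each committee contributes slightly more than half of its pay to this coalition. Therefore no division among individuals passes the test, although the excess is small for large committees.

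The example stores the remainder at infinity by giving $w$ the value $1$ on all infinite coalitions. This destroys outer continuity: the union of the $A_M$ has value $1$, whereas each $A_M$ has value $1/2$. Under outer continuity, the value of an infinite coalition must be earned by its finite parts. We then need an ultrafilter \emph{each} of whose members has finite parts with values close to $1$. At the same time, every measure must still fail some majority test. These requirements pull in opposite directions, and the next section reconciles them.

\section{Outer continuity: no repair}\label{sec:outer}

\begin{theorem}\label{thm:main}
The following three statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\F$ is finite.
\item Every exact game on $\F$ that is continuous at $\emptyset$ has a nonempty $\sigma$-core.
\item Every exact outer continuous game on $\F$ has a nonempty $\sigma$-core.
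\end{enumerate}
\end{theorem}

Proofs are collected in Appendix B. The construction behind the theorem is needed again later, so we give it here. It interchanges the roles of members and majorities. For odd $m$, write $[m]=\{1,\dots,m\}$ and let
\[
B_m=\{S\subseteq[m]:|S|=(m+1)/2\},\qquad H_{m,i}=\{S\in B_m:i\in S\}\quad(i\in[m]).
\]
The players are the elements of the disjoint union $\Omega_0=\bigcup_m B_m$. The coalitions $H_{m,i}$ will serve as tests. Let $\K_m$ be the set of nonnegative weight functions $\pi$ on $B_m$ with
\begin{equation}\label{eq:K}
\pi(H_{m,i})\le\tfrac12\quad\text{for all }i\in[m].
\end{equation}
Here $\pi(A)$ is the sum of the weights in $A$, and $\pi$ is extended by zero outside $B_m$. Each player in $B_m$ belongs to $(m+1)/2$ of the $m$ tests. Summing Eq.\ \ref{eq:K} over $i$ therefore gives $\pi(B_m)\le m/(m+1)<1$. Define
\begin{equation}\label{eq:w0}
w_m(A)=\max_{\pi\in\K_m}\pi(A),\qquad w_0(A)=\sup_{m\text{ odd}}w_m(A).
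\end{equation}

On average, the tests cover every player slightly more than half of the time. This will defeat every measure, as in Example \ref{ex:committees}. Yet $B_m$ cannot be covered by a few tests, or by a few coalitions of any kind with values bounded away from $1$.

\begin{lemma}\label{lem:cover}
Let $r\in\N$ and $0<\eps<1$. For all sufficiently large odd $m$, whenever $B_m\subseteq A_1\cup\dots\cup A_r$, there is a $j$ with $w_m(A_j)\ge1-\eps$.
\end{lemma}

The lemma provides an ultrafilter on all of whose members $w_0$ equals $1$. Any remainder can be stored there, and this makes the game exact. Outer continuity is automatic, because $w_0$ is a supremum of finitely supported weight functions. The game is then transferred to any infinite sigma-algebra through a countable partition.

Gaps between fractional and integral covers are a familiar tool in the construction of pathological submeasures \citep{HC75,T80}. There they show that a set function dominates no nonzero additive one. Here the gap serves to produce enough finitely additive core elements, while a separate argument excludes the countably additive ones.

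\section{Sequential axioms: no characterization}\label{sec:axioms}

\noi In this section there are countably many players, and $2^\Omega$ carries the product topology. The usual axioms for games have a common form. They present the game with a sequence of coalitions, possibly with weights, and impose a requirement on the resulting values.

\begin{definition}\label{def:seq}
A \emph{sequential axiom} is a Borel set $D\subseteq(2^\Omega\times\R\times[0,1])^\N$. A game $v$ \emph{satisfies} $D$ if $\big(A_n,\lambda_n,v(A_n)\big)_{n\in\N}\in D$ for all sequences of coalitions $A_n$ and real numbers $\lambda_n$.
\end{definition}

Convexity is a sequential axiom. So are continuity at $\emptyset$, continuity at $\Omega$, and outer continuity. So is balancedness with finitely or countably many coalitions:
\[
\text{if all }\lambda_n\ge0\text{ and }\sum_n\lambda_n1_{A_n}\le1,\text{ then }\sum_n\lambda_nv(A_n)\le1 .
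\]
Any countable list of sequential axioms is again one, by intersecting the sets $D$. By Schmeidler's theorem, a sequential axiom characterizes the exact games whose core elements are all countably additive. Conjecture \ref{conj} proposed a sequential axiom for the existence of one such element.

\begin{theorem}\label{thm:noaxiom}
Assume countably many players. Within the class of exact outer continuous games, no sequential axiom is necessary and sufficient for a nonempty $\sigma$-core.
\end{theorem}

A fortiori, there is no such axiom for all exact games, or for all games. In particular, general criteria such as that of \citet{BP24} cannot be simplified to this form.

The theorem is derived by encoding trees into games. A \emph{tree} is a set $T$ of finite sequences of natural numbers that contains all initial segments of its members. An \emph{infinite branch} is an infinite sequence whose finite initial segments all belong to $T$. Let $\Omega_1$ consist of two players, $(s,0)$ and $(s,1)$, for each nonempty finite sequence $s$. For a finite sequence $t$, let $\pi_t$ assign weight $2^{-|s|-1}$ to both of these players for each nonempty initial segment $s$ of $t$, including $t$ itself. Here $|s|$ is the length of $s$. The total weight of $\pi_t$ is $1-2^{-|t|}$. On $\Omega=\Omega_0\cup\Omega_1$, define
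\begin{equation}\label{eq:wT}
w_T(A)=\max\Big\{w_0(A\cap\Omega_0),\ \sup_{t\in T}\pi_t(A)\Big\},
\end{equation}
with $\sup\emptyset=0$. Let $v_T$ be the game with conjugate $w_T$.

\begin{proposition}\label{prop:trees}
For every tree $T$, the game $v_T$ is exact and outer continuous. Its $\sigma$-core is nonempty if and only if $T$ has an infinite branch.
\end{proposition}

Along an infinite branch, the remainder is paid out step by step. Without one, every attempt to pay it out stops somewhere, and a test coalition exploits the stopping point. Having an infinite branch is the standard example of an existential property that has no universal description \citep{Ke95}, whereas sequential axioms are universal. Descriptive set theory has been used in a similar spirit for the attainment of norms in Banach spaces \citep{Ka91}.

\section{What continuity at the empty set does give}\label{sec:positive}

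\noi We end with two positive statements, both for countably many players. The first shows that Conjecture \ref{conj} is correct up to an arbitrarily small error, and that this is the precise content of its hypothesis.

\begin{proposition}\label{prop:approx}
Assume countably many players and an exact game $v$. The following two statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $v$ is continuous at $\emptyset$.
\item For every $\eps>0$ there is a measure $\mu$ with $\mu(A)\ge v(A)-\eps$ for all $A$.
\end{enumerate}
\end{proposition}

Thus Theorems \ref{thm:main} and \ref{thm:noaxiom} cannot be strengthened to a positive error for countably many players. Under convexity, the error can be removed. The next statement is a direct application of the marginal vectors of \citet{Sh71}, and we include it for comparison only.

\begin{proposition}\label{prop:convex}
Assume countably many players. A convex game has a nonempty $\sigma$-core if and only if it is continuous at $\emptyset$.
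\end{proposition}

Convexity allows one core element to be tight on a whole chain of coalitions. Exactness guarantees tightness for one coalition at a time. This difference separates Proposition \ref{prop:convex} from Theorem \ref{thm:noaxiom}. Being close to a convex game is of no help (Proposition \ref{prop:near} in Appendix A).

\section{Conclusion}

\noi Schmeidler's conjecture fails on every infinite sigma-algebra, including that of countably many players, and it continues to fail under full outer continuity. For countably many players, his condition characterizes the approximate existence of a countably additive core element. Exact existence is of a different logical nature, and no sequential axiom captures it. The two questions, whether all core elements are countably additive and whether some are, thus have answers of entirely different kinds.

\section*{Appendix A: Risk measures and nearly additive games}

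\noi This appendix gives two further consequences of the construction in \S\ref{sec:outer}.

Let $P$ be a measure on $\F$. A functional $I:L^\infty(P)\to\R$ is \emph{coherent} if it is monotonic, superadditive, and positively homogeneous, and satisfies $I(X+c)=I(X)+c$ for constants $c$. It has the \emph{Fatou property} if $I(X_n)\to I(X)$ whenever $X_n\downarrow X$ almost surely in $L^\infty(P)$. \citet[Theorem 3.2]{D02} proved that a coherent $I$ has the Fatou property if and only if $I(X)=\inf_{Q\in\mathcal Q}\int X\,\mathrm dQ$ for a nonempty set $\mathcal Q$ of measures that are absolutely continuous with respect to $P$.

In decision theory, it would be convenient to verify the Fatou property on bets only, i.e., on indicators. The next result shows that this does not even deliver one countably additive prior.

\begin{proposition}\label{prop:risk}
Suppose that $\Omega$ has a countably infinite measurable partition into sets of positive $P$-probability. There is a coherent $I$ on $L^\infty(P)$ such that the game $v(A)=I(1_A)$ is outer continuous, but no coherent $J$ with the Fatou property satisfies $J(1_A)\ge v(A)$ for all $A\in\F$.
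\end{proposition}

The second consequence is that counterexamples occur arbitrarily close to a measure.

\begin{proposition}\label{prop:near}
Assume countably many players. For every $0<\eps<1$ there are a measure $P$ and an exact outer continuous game $v$ with empty $\sigma$-core such that $|v(A)-P(A)|\le\eps$ for all $A$.
\end{proposition}

\section*{Appendix B: Proofs}

\noi Results are proved in the order in which they were stated. Where a proof relies on a result stated later, this is announced at its start. We first record three lemmas. The first of them uses Lemma \ref{lem:cover}, whose proof is independent of everything else.

\begin{lemma}\label{lem:complete}
Let $\Omega_1$ be a countable, possibly empty, set disjoint from $\Omega_0$. Let $\mathcal L$ be any family of finitely supported nonnegative weight functions on $\Omega_1$, each of total weight at most $1$. Put $\Pi=\mathcal L\cup\bigcup_m\K_m$. Then
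\[
w(A)=\sup_{\pi\in\Pi}\pi(A)\qquad(A\subseteq\Omega_0\cup\Omega_1)
\]
is the conjugate of an exact outer continuous game.
\end{lemma}

\noi{\sc Proof.} Write $\Omega=\Omega_0\cup\Omega_1$. We have $w(\emptyset)=0$ and $w_0(A\cap\Omega_0)\le w(A)\le1$.

\noi{\sc Step 1} [An ultrafilter on which $w_0$ equals $1$]\\
Call $A\subseteq\Omega_0$ \emph{small} if $w_0(A)<1$. Suppose that small sets $A_1,\dots,A_r$ cover $\Omega_0$. Choose $0<\eps<1$ with $w_0(A_j)<1-\eps$ for all $j$. Then $w_m(A_j)<1-\eps$ for all $m$ and $j$, contrary to Lemma \ref{lem:cover}.

Hence the complements in $\Omega_0$ of the small sets have the finite intersection property. They are contained in an ultrafilter $\U$ on $\Omega_0$. No member of $\U$ is small, so $w_0=1$ on $\U$. In particular $w(\Omega)=1$, and $w$ is the conjugate of a game.

\noi{\sc Step 2} [Exactness]\\
For $\pi\in\Pi$, define the charge
\[
\mu_\pi(A)=\pi(A)+\big(1-\pi(\Omega)\big)\,\delta_\U(A\cap\Omega_0).
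\]
If $A\cap\Omega_0\in\U$, then $\mu_\pi(A)\le1=w(A)$. Otherwise $\mu_\pi(A)=\pi(A)\le w(A)$. So $\mu_\pi$ is in the core. Because $\mu_\pi\ge\pi$, the supremum of $\mu(A)$ over the core is $w(A)$. The core is a closed subset of the compact product space $[0,1]^{2^\Omega}$, so this supremum is attained.

\noi{\sc Step 3} [Outer continuity]\\
If $A_n\uparrow A$, then $\sup_nw(A_n)=\sup_\pi\sup_n\pi(A_n)=\sup_\pi\pi(A)=w(A)$. \ep

\begin{lemma}\label{lem:test}
Let $\mu$ be a nonnegative summable weight function on $\Omega_0$. There is an $A_0\subseteq\Omega_0$ with $w_0(A_0)\le1/2$ and $\mu(A_0)\ge\mu(\Omega_0)/2$. The last inequality is strict if $\mu(\Omega_0)>0$.
\end{lemma}

\noi{\sc Proof.} For each odd $m$ we have $\sum_{i\in[m]}\mu(H_{m,i})=\frac{m+1}2\mu(B_m)$. Choose $i_m$ with $\mu(H_{m,i_m})\ge\frac{m+1}{2m}\mu(B_m)$, and let $A_0=\bigcup_mH_{m,i_m}$. Eq.\ \ref{eq:K} gives $w_0(A_0)\le1/2$. Further,
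\[
\mu(A_0)\ \ge\ \sum_m\frac{m+1}{2m}\,\mu(B_m)\ =\ \frac{\mu(\Omega_0)}2+\sum_m\frac{\mu(B_m)}{2m}.
\]
The last sum is positive if $\mu(\Omega_0)>0$. \ep

Let $v_0$ be the game on $\Omega_0$ with conjugate $w_0$. By Lemma \ref{lem:complete} with $\Omega_1=\emptyset$, it is exact and outer continuous. By Lemma \ref{lem:test}, every measure $\mu$ on $\Omega_0$ has $\mu(A_0)>1/2\ge w_0(A_0)$ for some $A_0$. So the $\sigma$-core of $v_0$ is empty. The next lemma transfers $v_0$ to other spaces.

\begin{lemma}\label{lem:transfer}
Let $(E_k)_{k\in\Omega_0}$ be a measurable partition of $\Omega$. Consider either of two cases.
\begin{enumerate}[label=(\alph*)]
\item All $E_k$ are nonempty, and $K(A)=\{k:A\cap E_k\ne\emptyset\}$.
\item A measure $P$ has $P(E_k)>0$ for all $k$, and $K(A)=\{k:P(A\cap E_k)>0\}$.
\end{enumerate}
Then $w(A)=w_0(K(A))$ is the conjugate of an exact outer continuous game on $\F$ with empty $\sigma$-core.
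\end{lemma}

\noi{\sc Proof.} We have $w(\emptyset)=0$ and $w(\Omega)=1$. If $A_n\uparrow A$, then $K(A_n)\uparrow K(A)$, which gives outer continuity.

For exactness, fix $A\in\F$. Let $G_k=A\cap E_k$ for $k\in K(A)$, and $G_k=E_k$ for the other $k$. In case (a), let $P_k$ be the point mass at some point of $G_k$. In case (b), let $P_k$ be $P$ conditioned on $G_k$. In both cases $P_k(A)=1$ for $k\in K(A)$, and $P_k(C)=0$ whenever $C\in\F$ and $k\notin K(C)$. Take $\nu$ in the core of $v_0$ with $\nu(K(A))=w_0(K(A))$. Define the charge
\[
\mu(C)=\int_{\Omega_0}P_k(C)\,\mathrm d\nu(k)\qquad(C\in\F),
\]
the integral being that of a bounded function with respect to a charge. Then $\mu(C)\le\nu(K(C))\le w(C)$ for all $C$, and $\mu(A)\ge\nu(K(A))=w(A)$. So the game is exact.

Finally, suppose that a measure $\mu$ on $\F$ satisfies $\mu\le w$. For $L\subseteq\Omega_0$, put $\mu'(L)=\mu(\bigcup_{k\in L}E_k)$. Because $K(\bigcup_{k\in L}E_k)=L$, the measure $\mu'$ satisfies $\mu'\le w_0$. This contradicts the emptiness of the $\sigma$-core of $v_0$. \ep

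\noi{\sc Proof of Theorem \ref{thm:main}.} This proof relies on Lemma \ref{lem:cover}, through Lemmas \ref{lem:complete} and \ref{lem:transfer}.

An exact game has a nonempty core, and on a finite sigma-algebra every charge is a measure. So (i) implies (ii). Outer continuity includes continuity at $\emptyset$, so (ii) implies (iii). If $\F$ is infinite, it contains a countably infinite partition of $\Omega$ into nonempty sets. Index it by $\Omega_0$. Lemma \ref{lem:transfer}(a) then shows that (iii) fails. \ep

\noi{\sc Proof of Lemma \ref{lem:cover}.} Put $\eta=\eps^2/(4r)$. Suppose that $A_1,\dots,A_r$ cover $B_m$ and that $w_m(A_j)<1-\eps$ for all $j$. We derive a contradiction for all $m$ above a bound that depends only on $r$ and $\eps$.

\noi{\sc Step 1} [Duality]\\
For $\lambda\in\R^m$ and $S\subseteq[m]$, write $\lambda(S)=\sum_{i\in S}\lambda_i$. Linear programming duality, applied to Eqs.\ \ref{eq:K} and \ref{eq:w0}, gives
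\[
w_m(A)=\min\Big\{\tfrac12\lambda([m]):\ \lambda\in\R^m_+,\ \lambda(S)\ge1\text{ for all }S\in A\cap B_m\Big\}.
\]
Hence there are $\lambda^1,\dots,\lambda^r\in\R_+^m$ with $\lambda^j([m])<2(1-\eps)$ and $\lambda^j(S)\ge1$ for all $S\in A_j\cap B_m$. It suffices to find an $S\in B_m$ with $\lambda^j(S)<1$ for every $j$, because such an $S$ is not covered.

\noi{\sc Step 2} [Avoiding the heavy coordinates]\\
Let $G$ be the set of $i\in[m]$ with $\lambda_i^j>\eta$ for some $j$. Then $|G|\le2r/\eta$. Take $m$ so large that
\[
m-\frac{2r}\eta\ \ge\ \frac{m+1}2\qquad\text{and}\qquad\frac{m+1}{m-2r/\eta}\,(1-\eps)\ \le\ 1-\frac\eps2 .
\]
Choose $S$ uniformly at random among the subsets of $[m]\setminus G$ of size $(m+1)/2$. Each $i\notin G$ belongs to $S$ with probability $p=(m+1)/(2(m-|G|))$. Therefore
\[
\mathbb E\,\lambda^j(S)\le2p(1-\eps)\le1-\eps/2 .
\]

\noi{\sc Step 3} [Concentration]\\
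The indicators of the events $\{i\in S\}$ have variances at most $1/4$ and pairwise nonpositive covariances. Because $\lambda^j\ge0$,
\[
\operatorname{Var}\lambda^j(S)\le\frac14\sum_{i\notin G}(\lambda^j_i)^2\le\frac\eta4\,\lambda^j([m])\le\frac\eta2 .
\]
By Chebyshev's inequality, $\lambda^j(S)\ge1$ has probability at most $(\eta/2)/(\eps/2)^2=1/(2r)$. So, with probability at least $1/2$, we have $\lambda^j(S)<1$ for all $j$. This is the desired contradiction. \ep

\noi{\sc Proof of Theorem \ref{thm:noaxiom}.} This proof relies on Proposition \ref{prop:trees}.

Identify the players with $\Omega_0\cup\Omega_1$. The set $\mathrm{Tr}$ of trees is a closed subset of $2^{\N^{<\N}}$, hence a Polish space. We use the classical theorem that the set of trees with an infinite branch is complete analytic, and therefore is not coanalytic \citep[Theorem 27.1]{Ke95}. Recall that a set is analytic if it is the projection of a Borel set, and coanalytic if its complement is analytic.

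We first show that $(T,A)\mapsto v_T(A)$ is Borel. Let $F$ be a finite coalition, and let $R_F$ be the finite set of sequences $s$ with $(s,0)\in F$ or $(s,1)\in F$. If no initial segment of $t$ is in $R_F$, then $\pi_t(F)=0$. Otherwise $\pi_t(F)=\pi_s(F)$, where $s$ is the longest initial segment of $t$ in $R_F$; and $s\in T$ whenever $t\in T$. Hence $w_T(F)$ depends on $T$ only through $T\cap R_F$.

Take finite sets $F_n\uparrow\Omega$. By the preceding paragraph, each map $(T,A)\mapsto w_T(A\cap F_n)$ is continuous. By outer continuity, their pointwise limit is $w_T(A)$. Thus $v_T(A)=1-w_T(A^c)$ is a Borel function of $(T,A)$.

Let $D$ be a sequential axiom. The set of pairs $\big(T,(A_n,\lambda_n)_n\big)$ with $\big(A_n,\lambda_n,v_T(A_n)\big)_n\notin D$ is Borel. Its projection on $\mathrm{Tr}$ is the set of trees $T$ for which $v_T$ violates $D$. So the set of trees for which $v_T$ satisfies $D$ is coanalytic.

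Suppose that $D$ characterizes a nonempty $\sigma$-core among exact outer continuous games. By Proposition \ref{prop:trees}, this coanalytic set is then the set of trees with an infinite branch. That is impossible. \ep

\noi{\sc Proof of Proposition \ref{prop:trees}.} Exactness and outer continuity follow from Lemma \ref{lem:complete} with $\mathcal L=\{\pi_t:t\in T\}$.

Suppose that $T$ has an infinite branch, with initial segments $t_n$ of length $n$. The weight functions $\pi_{t_n}$ increase with $n$, and their total weights tend to $1$. Their limit is a measure $\mu$ with $\mu(A)=\sup_n\pi_{t_n}(A)\le w_T(A)$ for all $A$. So the $\sigma$-core is nonempty.

Conversely, suppose that $T$ has no infinite branch and that a measure $\mu$ satisfies $\mu\le w_T$. Apply Lemma \ref{lem:test} to the restriction of $\mu$ to $\Omega_0$, obtaining $A_0$. If $\mu(\Omega_1)=0$, then $\mu(A_0)>1/2\ge w_T(A_0)$, a contradiction. So assume $\mu(\Omega_1)>0$.

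Write $a_s=\mu(\{(s,0),(s,1)\})$. For $s\notin T$ we have $w_T(\{(s,0),(s,1)\})=0$, and thus $a_s=0$. Hence $\{s:a_s>0\}$ is a nonempty subset of $T$. It has an element $s^*$ with no proper extension in the subset. Otherwise, repeated extension would produce an infinite branch of $T$.

Let $A_1\subseteq\Omega_1$ contain both players of $s^*$, and no player of any proper extension of $s^*$. For each remaining $s$, let it contain exactly one of $(s,0)$ and $(s,1)$, namely one with the larger $\mu$-weight. The proper extensions of $s^*$ carry no weight, so
\begin{equation}\label{eq:A1}
\mu(A_1)\ \ge\ \frac{\mu(\Omega_1)}2+\frac{a_{s^*}}2\ >\ \frac{\mu(\Omega_1)}2 .
\end{equation}

We next bound $\pi_t(A_1)$. If $s^*$ is not an initial segment of $t$, then $A_1$ contains exactly one player of each nonempty initial segment of $t$. Then $\pi_t(A_1)=\pi_t(\Omega_1)/2\le1/2$. If $s^*$ is an initial segment of $t$ and $n=|s^*|$, then
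\[
\pi_t(A_1)=\sum_{j=1}^{n-1}2^{-j-1}+2^{-n}=\frac12 .
\]
Eq.\ \ref{eq:wT} now gives $w_T(A_0\cup A_1)\le1/2$. However, Lemma \ref{lem:test} and Eq.\ \ref{eq:A1} give $\mu(A_0\cup A_1)>1/2$. This contradicts $\mu\le w_T$. \ep

\noi{\sc Proof of Proposition \ref{prop:approx}.} Assume (i) and let $\eps>0$. Choose a nonempty finite $F$ with $v(F^c)<\eps$. By exactness, some core element $\nu$ has $\nu(F^c)<\eps$. Let $\mu$ agree with $\nu$ on the subsets of $F$, except that the amount $\nu(F^c)$ is added to one player in $F$, and let $\mu(F^c)=0$. Then $\mu$ is a measure, and
\[
\mu(A)\ge\nu(A\cap F)\ge\nu(A)-\eps\ge v(A)-\eps\quad\text{for all }A .
\]
Conversely, assume (ii) and let $A_n\downarrow\emptyset$. For each $\eps>0$ and the corresponding $\mu$, we have $\limsup_nv(A_n)\le\lim_n\mu(A_n)+\eps=\eps$. So (i) holds. \ep

\noi{\sc Proof of Proposition \ref{prop:convex}.} If $\mu$ is in the $\sigma$-core and $A_n\downarrow\emptyset$, then $0\le v(A_n)\le\mu(A_n)\to0$.

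Conversely, let $v$ be convex and continuous at $\emptyset$, with $\Omega=\{1,2,\dots\}$. Convexity and nonnegativity make $v$ monotonic. So $w$ is monotonic and submodular. Put $\mu(\{k\})=w([k])-w([k-1])$, where $[0]=\emptyset$. These weights are nonnegative and sum to $\lim_kw([k])=1$. For $k\in A$, submodularity gives
\[
\mu(\{k\})\le w(A\cap[k])-w(A\cap[k-1]).
\]
Summing over $k\in A\cap[n]$ gives $\mu(A\cap[n])\le w(A\cap[n])\le w(A)$. Letting $n\to\infty$ shows that $\mu$ is in the $\sigma$-core. \ep

\noi{\sc Proof of Proposition \ref{prop:risk}.} Take the game $v$ of Lemma \ref{lem:transfer}(b). Its conjugate vanishes on $P$-null sets, and hence so do all its core elements. Thus $I(X)=\min\{\int X\,\mathrm d\mu:\mu\text{ in the core}\}$ is well defined on $L^\infty(P)$. It is coherent, and $I(1_A)=v(A)$ by exactness. The game $v$ is outer continuous.

If $J$ were as in the statement, Delbaen's theorem would give a measure $Q$ with $Q(A)\ge J(1_A)\ge v(A)$ for all $A$. But the $\sigma$-core of $v$ is empty. \ep

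\noi{\sc Proof of Proposition \ref{prop:near}.} Let $\Omega=\Omega_0\cup\{\omega\}$ with $\omega\notin\Omega_0$, and let $P$ be the point mass at $\omega$. Put
\[
v(A)=(1-\eps)P(A)+\eps\,v_0(A\cap\Omega_0).
\]
This game is within $\eps$ of $P$ and is outer continuous. It is exact, because $(1-\eps)P+\eps\nu$ is in its core for every $\nu$ in the core of $v_0$.

A measure $\mu$ in its core would have $\mu(\{\omega\})\ge1-\eps$ and $\mu(\Omega_0)\ge\eps$, hence $\mu(\Omega_0)=\eps$. The restriction of $\mu/\eps$ to $\Omega_0$ would then be in the $\sigma$-core of $v_0$, which is empty. \ep

\end{document}
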